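\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\GL}{GL}
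\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Smooth Schubert supervarieties]{Smoothness, pattern avoidance, and
fibrations of Schubert supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Theorems of Lakshmibai-Sandhya, Ryan, and Wolper describe the smooth
    Schubert varieties of the general linear group. We solve the corresponding
    problem for the Schubert supervarieties of Voronov and Manin, for every
    Borel subgroup and every flag supervariety of $\GL(m|n)$. A Schubert
    supervariety is smooth exactly when its permutation avoids $4231$ and
    $3412$ with prescribed parities, and in this case it is a tower of super
    Grassmannian bundles. In general, its singular locus is the intersection
    of its reduced variety with the singular locus of an ordinary Schubert
    variety of $\GL(m+n)$. We also determine when the projection to a super
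    Grassmannian is a fibre bundle over its image. In contrast with the
    classical case, a smooth Schubert supervariety may have no such
    projection.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a Borel subgroup of the complex supergroup $\GL(m|n)$. Each
permutation $w$ of $N = m+n$ letters determines a torus-fixed point of a
complete flag supervariety, and the closure of the $B$-orbit of this point is
a Schubert supervariety $\cX(w)$. When $n=0$ we get an ordinary Schubert
variety $X(w)$, and smoothness is governed by three classical results.
Lakshmibai and Seshadri showed that smoothness at a fixed point can be tested
by counting transpositions \cite{LS84}. Lakshmibai and Sandhya showed that
$X(w)$ is smooth exactly when $w$ avoids the patterns $3412$ and $4231$
\cite{LS90}. Ryan and Wolper showed that the smooth Schubert varieties are
towers of Grassmannian bundles \cite{Ry87,Wo89}. In this paper we prove all
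three results for $\GL(m|n)$. We allow partial flags, and we allow every Borel
subgroup; the Borel subgroups of a supergroup need not be conjugate, and the
answer depends on which one is chosen.

Schubert supervarieties go back to work of Voronov and Manin in the 1980s.
They partitioned flag superspaces into supercells, studied the relative
position of the closures, and resolved their singularities \cite{VM90}. Since
then flag supervarieties have been studied extensively, in particular for
their cohomology (see for instance \cite{Pe90,SS21}), and Schubert cells have
recently been described in the super affine Grassmannian \cite{GS26}. However,
to our knowledge it has remained unknown which Schubert supervarieties are
singular, and where their singularities lie.

There are two ordinary varieties which one might expect to decide the matter.
The first is the reduced variety $Z(w)$ of $\cX(w)$, which is a product of
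Schubert varieties of $\GL(m)$ and $\GL(n)$. The second is the Schubert variety
$X(w)$ of $\GL(N)$. Neither has the same smoothness as $\cX(w)$. Already for
$\GL(2|2)$ there is a singular Schubert supervariety with $Z(w) =
\mathbb{P}^1$, and a smooth one for which $X(w)$ is singular. What matters is
the position of one variety inside the other. The variety $Z(w)$ is naturally
contained in $X(w)$, and we show in Theorem \ref{T:local} that $\cX(w)$ and
$X(w)$ are smooth at exactly the same points of $Z(w)$. The singular locus of
$X(w)$ is known explicitly \cite{BW03,Co03,KLR03,Ma01}, so this determines the
singular locus of every $\cX(w)$. Like the work of Peterson and
Carrell-Kuttler \cite{CK03}, the proof studies limits of tangent spaces at a
maximal singular fixed point.

The main idea behind our global results is to decide which intersections of
the moving flag $F_\bullet$ with the fixed flag $E_\bullet$ are vector bundles
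on $\cX(w)$. On an ordinary Schubert variety, $F_i \cap E_j$ has constant rank
only if one of the two spaces contains the other. On a Schubert supervariety,
the even parts can be nested one way and the odd parts the other way. This
produces bundles with no classical counterpart, and we use them twice. In
Theorem \ref{T:bundle} we determine when the projection $F_\bullet \mapsto
F_k$ is a fibre bundle. For $n=0$ this is the Grassmannian case, in type $A$,
of a theorem of Richmond and Slofstra \cite[Theorem 3.3]{RS16}, which was put
in terms of patterns by Alland and Richmond \cite{AR18}. As in \cite{RS16}, we
obtain local triviality from the action of a parabolic subgroup on the fibre.
For smooth ordinary Schubert varieties, these projections suffice to build a
tower \cite{RS16}. For supervarieties they do not (Example \ref{Ex:noproj}).
To prove Theorem \ref{T:smooth}, we instead alternate between forgetting
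members of the flag and inserting new members of the form $F_p + (F_q \cap
E_j)$. This is in the spirit of Ryan's construction \cite{Ry87}, and the
combinatorial work is to show that an insertion is always available.

\section{Background and terminology}\label{S:background}

All superschemes are separated and of finite type over $\C$. We refer to
\cite{Man88} and \cite{BHP20} for superschemes, super Grassmannians, and flag
superschemes. Unless written in the form $r|s$, a dimension or rank is the sum
of its even and odd parts. A superscheme is \emph{smooth} at a closed point if
the completed local ring has the form $\C[[t_1,\ldots,t_r]] \otimes
\bigwedge[\theta_1,\ldots,\theta_s]$. This is an open condition. A \emph{super
Grassmannian bundle} is the relative Grassmannian of subbundles of a fixed
rank $r|s$ in a locally free sheaf. Such bundles are smooth and
Zariski-locally trivial.

The \emph{closure} of a locally closed subsuperscheme $\cZ$ is always the
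schematic closure, cut out by all local functions which restrict to zero on
$\cZ$. The word \emph{dense} is used in the same sense. The following facts
are proved as for schemes.
\begin{enumerate}[(C1)]
    \item $\cZ$ is open in its closure, and closure commutes with flat base
        change.
    \item A morphism which maps $\cZ$ into a closed subsuperscheme does the
        same for the closure of $\cZ$. Two morphisms which agree on $\cZ$
        agree on its closure.
    \item A non-empty open subset of a smooth connected superscheme is dense.
\end{enumerate}

Let $V = V_0 \oplus V_1$ have dimension $m|n$, and fix a homogeneous basis
$e_1,\ldots,e_N$, with the even and odd vectors in any order. We write $a \sim
b$ if $e_a$ and $e_b$ have the same parity. Set $E_j = \langle e_1,\ldots,e_j
\rangle$, and let $B \subset \GL(V)$ be the stabilizer of $E_\bullet$. Varying
the order of the parities gives all Borel subgroups up to conjugacy. Let $\fb$
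be the Lie superalgebra of $B$, let $B_0 = B \cap (\GL(V_0) \times \GL(V_1))$,
and let $T$ be the diagonal torus. The matrix unit sending $e_b$ to $e_a$ is
denoted by $\xi_{ab}$.

We regard $w \in S_N$ as the word $w(1) \cdots w(N)$. An \emph{inversion} is a
pair of entries $(a,b)$ such that $a > b$ and $a$ precedes $b$. It is
\emph{even} if $a \sim b$. The number of inversions is $\ell(w)$, and $D(w) =
\{i \mid w(i) > w(i+1)\}$ is the descent set. For $0 \leq i,j \leq N$, let
\begin{equation*}
    r_w(i,j) = |\{h \leq i \mid w(h) > j\}|.
\end{equation*}
Then $x \leq w$ in Bruhat order if and only if $r_x \leq r_w$ \cite[Theorem
2.1.5]{BB05}. If $b < a$, the entry $b$ precedes $a$ in $x$, and $t$ is the
transposition of $a$ and $b$, then
\begin{equation}\label{E:rectangle}
    r_{tx}(i,j) - r_x(i,j) = \begin{cases}
        1 & \text{if } x^{-1}(b) \leq i < x^{-1}(a) \text{ and } b \leq j < a,\\
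        0 & \text{otherwise.} \end{cases}
\end{equation}
We write $x \preceq w$ if $x$ can be obtained from $w$ by repeatedly
exchanging the two entries of an even inversion. This implies $x \leq w$.

For $J \subseteq \{1,\ldots,N-1\}$, let $\cX^J$ be the superscheme of flags
$(F_i)_{i \notin J}$ in $V$, where $F_i$ has rank $i$, and $F_0 = 0$, $F_N =
V$. Its connected components are the flag supervarieties obtained by fixing
the even and odd rank of each $F_i$. We use $w$ also for the point $F_i =
\langle e_{w(1)},\ldots,e_{w(i)} \rangle$ of $\cX^J$. Cut the word $w$ into
\emph{blocks} after each position $i \notin J$, and let $\cU^J_w$ be the
supergroup of matrices
\begin{equation*}
    1 + \sum u_{ab}\, \xi_{ab}, \qquad a \text{ in a later block than } b.
\end{equation*}
The map $g \mapsto gw$ identifies $\cU_w^J$ with the standard affine chart
around $w$. Let $\cU_w^{J,+}$ and $\cU_w^{J,-}$ be the subgroups involving
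only the terms with $a<b$ and $a>b$ respectively. Multiplication $\cU_w^{J,+}
\times \cU_w^{J,-} \to \cU_w^J$ is an isomorphism of superschemes, and the
$B$-orbit of $w$ is the \emph{Schubert supercell} $\cC^J(w) = \cU_w^{J,+} w$.
Its closure $\cX^J(w)$ is the \emph{Schubert supervariety} of $w$. It is
$B$-stable by (C1) and (C2). Rearranging the entries within a block does not
change the point $w$, so we can always arrange that $J \subseteq D(w)$. We
omit $J$ when it is empty. The cell $\cC(w)$ is an affine superspace of
dimension $\ell(w)$.

If $I \subseteq J$ and $\pi : \cX^I \to \cX^J$ is the projection, then the
group action gives an isomorphism
\begin{equation}\label{E:overcell}
    \cU_w^{J,+} \times \pi^{-1}(w) \cong \pi^{-1}(\cC^J(w)).
\end{equation}
The fibre $\pi^{-1}(w)$ is a product of flag superschemes, one for each block
determined by $J$. Under \eqref{E:overcell}, the cell $\cC^I(w)$ is the
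product of $\cU_w^{J,+}$ with the supercells indexed by these blocks.

Let $X$ be the ordinary variety of complete flags in the ungraded space $V$,
and let $X(w)$ be the closure of the ordinary Schubert cell $C(w)$ defined by
$E_\bullet$. The closed points of $\cX$ are the flags of graded subspaces, so
the reduced variety of $\cX$ is a closed subvariety of $X$. The reduced
variety of $\cX(w)$ is
\begin{equation*}
    Z(w) = \overline{B_0 w} = \coprod_{x \preceq w} B_0 x \ \subseteq\ X(w),
\end{equation*}
a Schubert variety of $\GL(V_0) \times \GL(V_1)$. For $x \leq w$, let $d_w(x)$
be the number of transpositions $t \in S_N$ with $tx \leq w$. We use the
following theorem of Lakshmibai and Seshadri.
\begin{thm}[\cite{LS84}]\label{T:LS}
    If $x \leq w$, then $\dim T_x X(w) = d_w(x)$. Hence $d_w(x) \geq \ell(w)$,
    with equality if and only if $X(w)$ is smooth at $x$.
\end{thm}

\section{Main results}\label{S:main}

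Our first theorem determines the singular locus. Since this locus is
$B_0$-stable, it is enough to consider the points $x \preceq w$.
\begin{thm}\label{T:local}
    For $x \preceq w$, the following are equivalent:
    \begin{enumerate}[(a)]
        \item The Schubert supervariety $\cX(w)$ is smooth at $x$.
        \item The ordinary Schubert variety $X(w)$ is smooth at $x$.
        \item There are exactly $\ell(w)$ transpositions $t \in S_N$ with $tx
            \leq w$.
    \end{enumerate}
    Thus the singular locus of $\cX(w)$ is $Z(w) \cap \operatorname{Sing}
    X(w)$.
\end{thm}
Note that part (c) counts all transpositions, and uses the Bruhat order of
$S_N$. If $t$ exchanges entries of different parity, then $tx$ does not even
lie on the component of $\cX$ containing $\cX(w)$.

To state the global criterion, we attach parities to the two classical
patterns.
\begin{defn}\label{D:pattern}
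    An \emph{even $4231$} in $w$ is a subsequence $a,c,c',b$ with
    \begin{equation*}
        b < c < c' < a \quad\text{and}\quad a \sim b.
    \end{equation*}
    An \emph{even $3412$} in $w$ is a subsequence $a,a',b,b'$ with
    \begin{equation*}
        b < b' < a < a', \quad a \sim b, \quad\text{and}\quad a' \sim b'.
    \end{equation*}
\end{defn}
There is no condition on the parities of $c$ and $c'$ in the first pattern,
and $a$ and $a'$ may have different parities in the second.

\begin{thm}\label{T:smooth}
    Let $w \in S_N$ and $J \subseteq D(w)$. The following are equivalent:
    \begin{enumerate}[(a)]
        \item $\cX^J(w)$ is smooth.
        \item $w$ contains no even $4231$ and no even $3412$.
        \item There is a sequence of super Grassmannian bundles
            \begin{equation*}
                \cX^J(w) = \cW_0 \to \cW_1 \to \cdots \to \cW_h = \Spec \C.
            \end{equation*}
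    \end{enumerate}
\end{thm}
For $n=0$, this is the combination of the theorems of Lakshmibai-Sandhya and
Ryan-Wolper. When $J \subseteq D(w)$, the projection $\cX(w) \to \cX^J(w)$ is
smooth and surjective by Lemma \ref{L:descents}, so Theorem \ref{T:local}
gives the singular locus for partial flags as well.

\begin{example}\label{Ex:4231}
    Let $w = 4231$ and $J = \{1,3\}$. Suppose that $e_1,e_4$ are even and
    $e_2,e_3$ are odd, so $Z(w) = \mathbb{P}^1$. Near the point $E_2$, the
    subspace $F_2$ is the graph of a map $E_2 \to V/E_2$, and the cell
    $\cC^J(w)$ is the locus where $u_{41}$ is invertible and $u_{32} = u_{31}
    u_{41}^{-1} u_{42}$. So the coordinate ring of $\cX^J(w)$ on this chart is
    the subalgebra of $\C[u_{41}^{\pm 1}] \otimes \bigwedge[u_{31},u_{42}]$
    generated by
    \begin{equation*}
        u_{41}, \quad u_{31}, \quad u_{42}, \quad u_{31} u_{41}^{-1} u_{42}.
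    \end{equation*}
    All four generators are needed. The tangent space at $E_2$ has dimension
    $2|2$, while the cell has dimension $1|2$, and $\cX^J(w)$ is singular. If
    instead $e_1$ and $e_4$ have different parities, then $\cX^J(w)$ is smooth
    by Theorem \ref{T:smooth}, although $X(w)$ is singular.
\end{example}

The first phenomenon in Example \ref{Ex:4231} does not occur for the
distinguished Borel subgroup.
\begin{cor}
    Suppose that $e_1,\ldots,e_m$ are even and $e_{m+1},\ldots,e_N$ are odd.
    Then $\cX(w)$ is smooth if and only if its reduced variety is smooth.
\end{cor}
\begin{proof}
    If $b < c < a$ and $a \sim b$, then $c \sim a$. So the four entries of an
    even $4231$ or an even $3412$ all have the same parity. Now apply Theorem
    \ref{T:smooth} to $\cX(w)$ and to the two factors of $Z(w)$.
\end{proof}

Our last theorem concerns projections to super Grassmannians.
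\begin{thm}\label{T:bundle}
    Let $w \in S_N$ and $0 < k < N$. Set $K = \{1,\ldots,N-1\} \setminus
    \{k\}$, and let $\pi : \cX(w) \to \cX^K(w)$ be the projection $F_\bullet
    \mapsto F_k$. The following are equivalent:
    \begin{enumerate}[(a)]
        \item $\pi$ is a Zariski-locally trivial fibre bundle.
        \item $\pi$ is flat.
        \item For every even inversion $(a,b)$ with $w^{-1}(a) \leq k <
            w^{-1}(b)$, the entries with values in $[b,a]$ occur in decreasing
            order in each of the two words $w(1) \cdots w(k)$ and $w(k+1)
            \cdots w(N)$.
    \end{enumerate}
    In this case, the fibre is the product of the Schubert supervarieties
    indexed by these two words.
\end{thm}

\begin{example}\label{Ex:noproj}
    Let $e_1,e_2,e_3$ be even, let $e_4,e_5,e_6$ be odd, and take $w =
    356124$. The even inversions are $(3,1)$, $(3,2)$, $(5,4)$, and $(6,4)$,
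    and $\cX(w)$ is smooth by Theorem \ref{T:smooth}. Condition (c) of Theorem
    \ref{T:bundle} fails for $k \leq 3$ because of $(3,1)$, and for $k \geq 3$
    because of $(6,4)$. So $\cX(w)$ is a tower of super Grassmannian bundles,
    but none of the maps $F_\bullet \mapsto F_k$ with $0<k<6$ is even flat
    over $\cX^K(w)$.
\end{example}

Theorems \ref{T:bundle}, \ref{T:local}, and \ref{T:smooth} are proved in
Sections \ref{S:bundles}, \ref{S:local}, and \ref{S:split} respectively.

\section{Characterization of fibre bundle projections}\label{S:bundles}

In this section we construct the vector bundles described in the introduction,
and use them to prove Theorem \ref{T:bundle}.

\subsection{Descents and rank conditions}

We begin with the projections that come from descents.
\begin{lemma}\label{L:descents}
    If $I \subseteq J \subseteq D(w)$, then $\cX^I(w) \to \cX^J(w)$ is a
    composition of super Grassmannian bundles.
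\end{lemma}
\begin{proof}
    Let $\pi$ be the projection between the components of $\cX^I$ and $\cX^J$
    containing $w$. Forgetting one subspace at a time writes $\pi$ as a
    composition of super Grassmannian bundles. Every block of $w$ is
    decreasing, so the supercells of the blocks are whole affine charts, and
    their product is dense in $\pi^{-1}(w)$ by (C3). By \eqref{E:overcell} and
    (C1), $\cC^I(w)$ is dense in $\pi^{-1}(\cC^J(w))$. Since $\pi$ is flat, a
    second application of (C1) gives $\cX^I(w) = \pi^{-1}(\cX^J(w))$.
\end{proof}

For $i \notin J$, let $\phi_{ij} : F_i \to V/E_j$ be the tautological map of
locally free sheaves on $\cX^J(w)$. On $\cC^J(w)$, the action of $\cU_w^{J,+}$
identifies $\phi_{ij}$ with a constant map of rank $r_w(i,j)$. Since
$\cX^J(w)$ has nilpotent functions, we need a lemma to pass from ranks at
closed points to vector bundles.

\begin{lemma}\label{L:rank}
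    If $\phi_{ij}$ has rank $r_w(i,j)$ at a closed point $y$ of $\cX^J(w)$,
    then its cokernel is locally free near $y$.
\end{lemma}
\begin{proof}
    On a neighbourhood of $y$, we can choose homogeneous bases in which
    $\phi_{ij}$ is the direct sum of an identity matrix of size $r_w(i,j)$ and
    a matrix $M$ with $N - j - r_w(i,j)$ rows. On the part of this
    neighbourhood in $\cC^J(w)$, the cokernel of $M$ is locally free of rank
    $N-j-r_w(i,j)$, and hence $M = 0$ there. Since the cell is dense, $M=0$.
\end{proof}

\begin{defn}\label{D:free}
    A pair $(i,j)$ with $0 \leq i,j \leq N$ is \emph{free} for $w$ if there is
    no even inversion $(a,b)$ of $w$ with $w^{-1}(a) \leq i < w^{-1}(b)$ and
    $b \leq j < a$.
\end{defn}

\begin{lemma}\label{L:free}
    If $(i,j)$ is free for $w$ and $i \notin J$, then $F_i \cap E_j$ and $F_i
    + E_j$ are subbundles of $V$ on $\cX^J(w)$, and their formation commutes
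    with base change.
\end{lemma}
\begin{proof}
    Fix a parity $\epsilon$. Since $(i,j)$ is free, either no entry of parity
    $\epsilon$ in the first $i$ positions exceeds $j$, or every entry of
    parity $\epsilon$ in the other positions exceeds $j$. So at the point $w$,
    one of $F_i \cap V_\epsilon$ and $E_j \cap V_\epsilon$ contains the other.
    This inclusion is a closed $B_0$-stable condition, and so holds at every
    closed point of $\cX^J(w)$. Applying this to both parities, we see that
    $\phi_{ij}$ has rank $r_w(i,j)$ at every closed point. By Lemma
    \ref{L:rank} its cokernel is locally free. Hence its image and kernel are
    locally direct summands, and commute with base change.
\end{proof}

\subsection{Proof of Theorem \ref{T:bundle}}

Let $V' = \langle e_{w(1)},\ldots,e_{w(k)} \rangle$ and $V'' = V/V'$. These
spaces inherit ordered bases from $V$, which determine a Borel subgroup $B_H$
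of $H = \GL(V') \times \GL(V'')$. The fibre $\mathcal{F}$ of $\cX \to \cX^K$
over $V'$ is the product of the complete flag superschemes of $V'$ and $V''$.
Let $\Phi$ be the closure of $B_H w$ in $\mathcal{F}$. This is the product of
Schubert supervarieties in the statement of the theorem. By \eqref{E:overcell}
and (C1), the part of $\cX(w)$ over $\cC^K(w)$ is $\cU_w^{K,+} \times \Phi$.
In particular, $\pi^{-1}(V') = \Phi$.

\begin{proof}[Proof of Theorem \ref{T:bundle}]
    Clearly (a) implies (b). Suppose that (b) holds, and let $(a,b)$ be an
    even inversion as in (c). Define even automorphisms $h_s$ for $s \in \C$,
    and $g_s \in B_0$ for $s \neq 0$, by
    \begin{equation*}
        h_s e_a = g_s e_a = e_b + s e_a, \qquad h_s e_b = e_a, \qquad
        g_s e_b = -s^{-1} e_b,
    \end{equation*}
    with the other basis vectors fixed. For $s \neq 0$, the maps $g_s$ and
    $h_s$ agree on $V'$, and induce the same map $V/V' \to V/h_s V'$. So they
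    agree on $\mathcal{F}$. It follows that the curve $s \mapsto h_s V'$ lies
    in $\cX^K(w)$, and that the fibre of $\pi$ over $h_s V'$ is $h_s \Phi$ for
    $s \neq 0$. More precisely, if we pull $\pi$ back along the curve and
    translate by $h_s^{-1}$, we get a closed subsuperscheme of $\A^1 \times
    \mathcal{F}$ which agrees with $\A^1 \times \Phi$ over $\A^1 \setminus
    \{0\}$. It is flat over $\A^1$, so it is the closure of this open part.
    Thus the fibre over $h_0 V'$ is $h_0 \Phi$.

    Consequently $\Phi$ is preserved by the stabilizers of $V'$ in both $B$
    and $h_0^{-1} B h_0$. The elements of $\mathfrak{gl}(V') \oplus
    \mathfrak{gl}(V'')$ whose vector fields preserve the ideal of $\Phi$ form
    a Lie superalgebra $\mathfrak{s}$. Let $b < c < a$. If $c$ is among the
    first $k$ entries of $w$, then $\mathfrak{s}$ contains $\xi_{ca} \in \fb$
    and $\xi_{ac} = h_0^{-1} \xi_{bc} h_0$. Otherwise $\mathfrak{s}$ contains
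    $\xi_{bc} \in \fb$ and $\xi_{cb} = h_0^{-1} \xi_{ca} h_0$. Taking
    brackets, $\mathfrak{s}$ contains $\xi_{c'c}$ whenever $b \leq c < c' \leq
    a$ and the entries $c,c'$ belong to the same one of the two words. The
    space $T_w \Phi$ is the tangent space of $B_H w$, and is spanned by upper
    triangular matrix units. If $c$ preceded $c'$, then $\xi_{c'c}$ would give
    a vector of $T_w \mathcal{F}$ outside of $T_w \Phi$. So $c'$ precedes $c$,
    which proves (c).

    Now suppose that (c) holds, and let $\Lambda$ be the set of $j$ for which
    $(k,j)$ is free. By Lemma \ref{L:free},
    \begin{equation}\label{E:induced}
        (F_k \cap E_j)_{j \in \Lambda} \quad\text{and}\quad
        ((F_k + E_j)/F_k)_{j \in \Lambda}
    \end{equation}
    are flags of subbundles of $F_k$ and $V/F_k$ on $\cX^K(w)$. Let $Q
    \supseteq B_H$ be the stabilizer in $H$ of their values at $V'$.

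    We claim that $Q$ preserves $\Phi$. Let $c < c'$ index consecutive basis
    vectors of $V'$ or of $V''$ in the same diagonal block of $Q$. Then
    $\Lambda$ contains no $j$ with $c \leq j < c'$. Take an even inversion
    $(a,b)$ showing that $(k,j)$ is not free, where $j = c$ in the case of
    $V'$, and $j = c'-1$ in the case of $V''$. Because $c$ and $c'$ are
    consecutive, both lie in $[b,a]$, and hence $c'$ precedes $c$ by (c). So
    the lower unitriangular subgroup $L^-$ of the Levi factor of $Q$ fixes
    $w$. Since $B_H L^-$ is open in $Q$, the orbit map $q \mapsto qw$ sends
    $Q$ into $\Phi$ by (C2) and (C3). Therefore the action sends $Q \times B_H
    w$ into $\Phi$, and the claim follows from (C1) and (C2).

    Zariski-locally on $\cX^K(w)$, we can choose trivializations $F_k \cong
    V'$ and $V/F_k \cong V''$ which carry the flags \eqref{E:induced} to their
    values at $V'$. Two choices differ by a map to $Q$. By the claim, the
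    resulting local copies of $\Phi$ glue to a closed subsuperscheme $\cW
    \subseteq \cX$ which is a locally trivial bundle over $\cX^K(w)$ with
    fibre $\Phi$. Over $\cC^K(w)$, the action of $\cU_w^{K,+}$ provides such a
    trivialization, so $\cW$ and $\cX(w)$ agree over $\cC^K(w)$. This common
    part is dense in $\cX(w)$ since it contains $\cC(w)$, and is dense in
    $\cW$ by (C1). Hence $\cW = \cX(w)$, proving (a).
\end{proof}

\section{The singular locus}\label{S:local}

In this section we prove Theorem \ref{T:local}. The coordinate rings of
$\cX(w)$ and $X(w)$ are not directly comparable, since a coordinate can have
square zero on the former and be a non-zero-divisor on the latter. We compare
their tangent spaces along $Z(w)$ instead.

\subsection{Tangent spaces and slices}

The space $T_x \cX$ has a basis consisting of the $\xi_{ab}$ such that $b$
precedes $a$ in $x$. So there is one basis vector $\xi_t$ for each
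transposition $t$. These vectors have distinct $T$-weights, and hence $T_x
\cX(w)$ is spanned by a subset of them.

\begin{lemma}\label{L:tangent}
    Let $x \preceq w$.
    \begin{enumerate}
        \item If $\xi_t \in T_x \cX(w)$, then $tx \leq w$. Hence $\dim T_x
            \cX(w) \leq d_w(x)$.
        \item If $x$ is obtained from $w$ by exchanging the entries of a
            single even inversion, then $\dim T_x \cX(w) = d_w(x)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Suppose $tx \not\leq w$, and choose $(i,j)$ with $r_{tx}(i,j) > r_w(i,j)$.
    Since $x \leq w$, we have $tx > x$, so $\xi_t = \xi_{ab}$ with $b<a$. By
    \eqref{E:rectangle}, we get that $r_x(i,j) = r_w(i,j)$, that $x^{-1}(b)
    \leq i < x^{-1}(a)$, and that $b \leq j < a$. The cokernel of $\phi_{ij}$
    is locally free near $x$ by Lemma \ref{L:rank}. Now $\xi_t$ corresponds to
    the point $(1 + \eta \xi_{ab})x$ over $R = \C[\eta]/(\eta^2)$, where
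    $\eta$ has the parity of $\xi_{ab}$. At this point $F_i$ is obtained from
    its value at $x$ by replacing $e_b$ with $e_b + \eta e_a$. Hence the
    cokernel of $F_i \to (V/E_j) \otimes R$ has a summand $R/(\eta)$, and is
    not free. So $\xi_t \notin T_x \cX(w)$, proving (1).

    For (2), let $(a,b)$ be the even inversion, and suppose $tx \leq w$. We
    need to show that $\xi_t \in T_x \cX(w)$. If $tx < x$, then $\xi_t$ is
    tangent to $\cC(x) \subseteq \cX(w)$. Otherwise $\xi_t = \xi_{a'b'}$ with
    $b' < a'$, and comparing the rectangles in \eqref{E:rectangle} gives
    \begin{equation*}
        b \leq b' < a' \leq a \quad\text{and}\quad
        x^{-1}(b) \leq x^{-1}(b') < x^{-1}(a') \leq x^{-1}(a).
    \end{equation*}
    The vector $\xi_{ab}$ is tangent to the $T$-stable curve in $Z(w)$ joining
    $x$ and $w$. The stabilizer of $x$ in $\fb$ acts on $T_x \cX$ by the
    bracket, and preserves $T_x \cX(w)$. This stabilizer contains $\xi_{a'a}$
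    if $a' \neq a$, and $\xi_{bb'}$ if $b' \neq b$. Applying these elements in
    turn takes $\xi_{ab}$ to $\xi_{a'b}$, and then to $\pm \xi_{a'b'}$.
\end{proof}

Fix $x \preceq w$, and set $d = \ell(w) - \ell(x)$. Let $\fu$ be the span of
the $\xi_{ab}$ such that $b<a$ and $b$ precedes $a$ in $x$. Using the
coordinates $u_{ab}$, we identify $\cU_x^-$ with the affine superspace
$\A(\fu)$, and the corresponding ordinary unipotent group with the vector
space $\fu$. The even part $\fu_0$ is a subvariety of both. Let
\begin{equation*}
    \cY \subseteq \A(\fu), \qquad Y \subseteq \fu, \qquad Y_0 \subseteq \fu_0
\end{equation*}
be the preimages of $\cX(w)$, $X(w)$, and $Z(w)$ under $g \mapsto gx$. Then
$Y_0$ is the reduced variety of $\cY$, and is contained in $Y$. By
$B$-stability,
\begin{equation}\label{E:slice}
    \cX(w) \cap \cU_x x \cong \cU_x^+ \times \cY,
\end{equation}
and there are analogous decompositions for $X(w)$ and $Z(w)$. So $Y$ and $Y_0$
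are irreducible varieties, $Y$ has dimension $d$, and $\dim Y_0$ is the
codimension of $B_0 x$ in $Z(w)$. The set
\begin{equation*}
    Y_0^\circ = \{y \in Y_0 \mid yx \in B_0 w\}
\end{equation*}
is open and non-empty in $Y_0$, and both $\cY$ and $Y$ are smooth of dimension
$d$ at its points. Conjugation by $\operatorname{diag}(s,s^2,\ldots,s^N)$
preserves all three slices, and grades their coordinate rings so that $u_{ab}$
has degree $a-b > 0$.

The tangent space $\tau = T_0 \cY$ is a coordinate subspace of $\fu$. We write
$\rho$ for both of the coordinate projections $\cY \to \A(\tau)$ and $Y \to
\tau$.

\begin{lemma}\label{L:slice}
    The following are equivalent:
    \begin{enumerate}[(a)]
        \item $\cX(w)$ is smooth at $x$.
        \item $\dim T_x \cX(w) \leq \ell(w)$.
        \item $\rho : \cY \to \A(\tau)$ is an isomorphism.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Part (a) implies (b) because every neighbourhood of $x$ meets $\cC(w)$,
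    and (c) implies (a) by \eqref{E:slice}. Assume (b), so $\dim \tau \leq d$.
    The coordinates of $\tau$ span the cotangent space of $\cY$ at $0$, and so
    generate its positively graded coordinate ring. Thus $\rho$ is a closed
    immersion. At a point $y \in Y_0^\circ$, the differential of $\rho$ is
    injective and $\dim T_y \cY = d$, so the differential is bijective. Since
    $\cY$ is smooth at $y$, the map $\rho$ induces an isomorphism of completed
    local rings. The coordinate ring of $\A(\tau)$ embeds in its completion at
    $\rho(y)$, so the ideal of $\rho(\cY)$ is zero.
\end{proof}

\begin{lemma}\label{L:compare}
    If $y \in Y_0^\circ$, then $T_y \cY = T_y Y$ as subspaces of $\fu$.
\end{lemma}
\begin{proof}
    Let $\mathfrak{p} \subseteq \operatorname{End}(V)$ consist of the linear
    maps preserving the graded flag $yx$. The tangent spaces of $\cX$ and $X$
    at $yx$ are both $\operatorname{End}(V)/\mathfrak{p}$. The point $yx$ lies
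    in the open orbit of both $\cX(w)$ and $X(w)$, so their tangent spaces are
    both the image of the space $\fb$ of upper triangular matrices. Regarding
    $y$ as a unipotent matrix, $T_y \cY$ and $T_y Y$ are therefore both equal
    to $\{\xi \in \fu \mid \xi y^{-1} \in \fb + \mathfrak{p}\}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:local}}

The next proposition transfers smoothness from the supervariety to the
ordinary variety.
\begin{prop}\label{P:hartogs}
    Suppose that $\cX(w)$ is smooth at $x$, that $Y$ is smooth at every point
    of $Y_0 \setminus \{0\}$, and that $\dim Y_0 \geq 2$. Then $Y$ is smooth.
\end{prop}
\begin{proof}
    Write $\tau = \tau_0 \oplus \tau_1$ for the decomposition by parity. By
    Lemma \ref{L:slice}, $\rho : \cY \to \A(\tau)$ is an isomorphism. Hence
    $\dim \tau = d$, the map $\rho$ restricts to an isomorphism $Y_0 \to
    \tau_0$, and $T_y \cY$ projects isomorphically onto $\tau$ for all $y \in
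    Y_0$. The maps $y \mapsto T_y \cY$ and $y \mapsto T_y Y$ are morphisms
    from $Y_0 \setminus \{0\}$ to the Grassmannian of $d$-planes in $\fu$.
    They agree on $Y_0^\circ$ by Lemma \ref{L:compare}, so they are equal. We
    conclude that the map of ordinary varieties $\rho : Y \to \tau$ is
    \'{e}tale at every point of $Y_0 \setminus \{0\}$.

    From here on all rings are commutative. Let $\Omega = \tau_0 \setminus
    \{0\}$, let $\mathfrak{m}$ be the ideal of the origin in the polynomial
    ring $\C[\tau_1]$, and let
    \begin{equation*}
        \Omega_h = \Omega \times \Spec \C[\tau_1]/\mathfrak{m}^{h+1},
        \qquad h \geq 0,
    \end{equation*}
    be the infinitesimal neighbourhoods of $\Omega$ in $\tau \setminus \{0\}$.
    By the lifting property of \'{e}tale maps, the inverse $\Omega \to Y_0
    \setminus \{0\}$ of $\rho$ extends uniquely to a section $\sigma_h :
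    \Omega_h \to Y$ of $\rho$. By uniqueness, these sections are compatible
    with each other and with the action of $\C^*$. Since $\dim \tau_0 \geq 2$,
    every regular function on $\Omega$ is a polynomial on $\tau_0$. So in the
    limit we get a $\C^*$-equivariant homomorphism
    \begin{equation*}
        \sigma^* : \C[Y] \to \C[\tau_0][[\tau_1]]
    \end{equation*}
    which fixes the coordinates of $\tau$. These coordinates all have positive
    degree, so a homogeneous element of the target is a polynomial. Thus
    $\sigma^*$ takes values in $\C[\tau]$, and defines a section $\sigma :
    \tau \to Y$ of $\rho$. A section is a closed immersion, and $Y$ is reduced
    and irreducible of dimension $d = \dim \tau$. So $\sigma$ is an
    isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
    Parts (b) and (c) are equivalent by Theorem \ref{T:LS}, and (c) implies
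    (a) by Lemma \ref{L:tangent}(1) and Lemma \ref{L:slice}.

    Suppose that (a) does not imply (b), and choose $x \preceq w$ maximal with
    respect to $\preceq$ such that $\cX(w)$ is smooth at $x$ while $X(w)$ is
    not. Then $x \neq w$, so $\dim Y_0 \geq 1$. If $\dim Y_0 = 1$, then $w$
    covers $x$ in the order $\preceq$, and so they differ by a single even
    inversion. Lemmas \ref{L:tangent}(2) and \ref{L:slice} then give $d_w(x)
    \leq \ell(w)$, contradicting Theorem \ref{T:LS}.

    Thus $\dim Y_0 \geq 2$. The smooth locus of $\cX(w)$ is open and
    $B_0$-stable, so it contains every $x'$ with $x \prec x' \preceq w$. By
    maximality, $X(w)$ is smooth along $B_0 x'$ for all such $x'$. If $y \in
    Y_0 \setminus \{0\}$, then $yx \notin B_0 x$, while $x$ lies in the
    closure of the $\C^*$-orbit of $yx$. So $yx$ belongs to one of these
    orbits $B_0 x'$, and $Y$ is smooth at $y$. Proposition \ref{P:hartogs} now
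    shows that $X(w)$ is smooth at $x$, a contradiction.
\end{proof}

\section{Existence of splittings}\label{S:split}

In this section we prove Theorem \ref{T:smooth}. Lemma \ref{L:descents} allows
us to forget the subspaces $F_i$ with $i \in D(w)$. To continue past that
point, we insert a new subspace into the flag. A \emph{run} of $w$ is a
maximal decreasing sequence of adjacent entries, or in other words a block for
$J = D(w)$.

\begin{defn}\label{D:split}
    A \emph{splitting} of $w$ consists of a run $\sR = w(p+1) \cdots w(q)$ and
    an integer $j$ with $w(q) \leq j < w(p+1)$, such that $(p,j)$ and $(q,j)$
    are both free. Given a splitting, write $w = \sA\,\sU\,\sL\,\sC$, where
    $\sU$ and $\sL$ consist of the entries of $\sR$ which are greater than $j$
    and at most $j$ respectively. The \emph{reduction} of $w$ is the
    permutation $w' = \sA\,\sL\,\sU\,\sC$.
\end{defn}
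Both $\sU$ and $\sL$ are non-empty, so $\ell(w') < \ell(w)$. It is convenient
to rephrase the freeness condition. If $w = \sA\,\sR\,\sC$, we say that an
even inversion $(a,b)$ \emph{obstructs} $j$ if $b \leq j < a$, and $a$ and $b$
do not lie in the same one of the three words $\sA$, $\sR$, $\sC$. Then
$(p,j)$ and $(q,j)$ are both free if and only if $j$ is unobstructed.

\begin{prop}\label{P:insert}
    Let $w'$ be the reduction of $w$ for some splitting. Set $J = D(w)$ and
    $J' = J \setminus \{k\}$, where $k = p + |\sL|$. Then $J' \subseteq
    D(w')$, and the projection $\pi : \cX^{J'} \to \cX^J$ restricts to an
    isomorphism $\cX^{J'}(w') \to \cX^J(w)$.
\end{prop}
\begin{proof}
    The blocks of $w'$ determined by $J'$ are $\sL$, $\sU$, and the runs of
    $w$ other than $\sR$. So $J' \subseteq D(w')$ and $\pi(w') = w$.

    Since $p,q \notin J$, Lemma \ref{L:free} shows that $V/(F_p + E_j)$ and
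    $V/(F_q + E_j)$ are locally free on $\cX^J(w)$. The second sheaf is the
    cokernel of the map $F_q \to V/(F_p+E_j)$. So the kernel
    \begin{equation*}
        F_k := F_p + (F_q \cap E_j)
    \end{equation*}
    of this map is a subbundle lying between $F_p$ and $F_q$, and its
    formation commutes with base change. At the point $w$, it is spanned by
    the basis vectors indexed by $\sA$ and $\sL$, and so has rank $k$.
    Inserting $F_k$ into the flag defines a $B$-equivariant section $\sigma :
    \cX^J(w) \to \cX^{J'}$ of $\pi$ with $\sigma(w) = w'$. By equivariance,
    $\sigma$ and $\pi$ are mutually inverse on the cells $\cC^J(w)$ and
    $\cC^{J'}(w')$. By (C2), the same is true on the closures.
\end{proof}

We call $w$ \emph{avoiding} if it has no even $4231$ and no even $3412$. To
use Proposition \ref{P:insert} inductively, we need to know that avoiding
permutations have splittings, and that their reductions are again avoiding.

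\begin{lemma}\label{L:reduction}
    Any reduction of an avoiding permutation is avoiding.
\end{lemma}
\begin{proof}
    Suppose that $w' = \sA\,\sL\,\sU\,\sC$ contains an even $4231$ or an even
    $3412$. Since this subsequence does not occur in $w$, it meets both $\sL$
    and $\sU$. Its last entry in $\sL$ and its first entry in $\sU$ are
    consecutive in the subsequence, and form an ascent $l \leq j < u$. We use
    the notation of Definition \ref{D:pattern}.

    If the subsequence is $a,c,c',b$, then $(l,u) = (c,c')$. The entry $a > j$
    precedes $l$, and so lies in $\sA$. The entry $b < j$ follows $u$, and so
    lies in $\sC$. Hence $(a,b)$ obstructs $j$ in $w$.

    If the subsequence is $a,a',b,b'$, then $(l,u)$ is $(a,a')$ or $(b,b')$.
    In the first case $b' < j$ lies in $\sC$, and $(a',b')$ obstructs $j$. In
    the second case $a > j$ lies in $\sA$, and $(a,b)$ obstructs $j$. Each
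    case contradicts the definition of a splitting.
\end{proof}

\begin{prop}\label{P:exist}
    Every avoiding permutation other than the identity has a splitting.
\end{prop}
\begin{proof}
    Let $t$ be the largest integer not fixed by $w$. The entries larger than
    $t$ come last and belong to no inversion, so we discard them. Let $\sR$ be
    the run beginning with $t$, and write $w = \sA\,\sR\,\sC$. The last entry
    $d$ of $\sR$ is less than $t$. We find an unobstructed $j$ with $d \leq j
    < t$.

    If no entry of $\sC$ has the parity of $t$, then $j = t-1$ is
    unobstructed. Otherwise, let $z$ be the smallest entry of $\sC$ with $z
    \sim t$, and let $c$ be the first entry of $\sC$. Since $\sR$ is a run, $d
    < c < t$. If $z < d$ then $t,d,c,z$ is an even $4231$. So $z > d$. We make
    repeated use of the following observation:
    \begin{itemize}
        \item[($*$)] There is no even inversion $(a,b)$ with $a \in \sA$ and
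            $b < z < a$, such that $b$ is positioned between $t$ and $z$.
    \end{itemize}
    Indeed, $a,t,b,z$ would then be an even $3412$.

    If $j = z-1$ is unobstructed we are done, so suppose that it is obstructed
    by $(a,b)$. Then $a$ lies in $\sA$ or $\sR$, and $b < z < a$. If $b$ were
    in $\sR$, then $a$ would be in $\sA$, contradicting ($*$). So $b \in \sC$.
    Every entry of $\sC$ smaller than $z$ has the parity opposite to that of
    $t$. Hence $a \neq t$, and we can assume that $b$ is the smallest entry of
    $\sC$. By ($*$) again,
    \begin{equation}\label{E:order}
        \text{if } a \in \sA, \text{ then } z \text{ precedes } b.
    \end{equation}
    We consider two cases.

    \emph{Case 1}: $b < d$. If $a \in \sA$, then $a,d,z,b$ is an even $4231$
    by \eqref{E:order}. If $a \in \sR$ and $a > c$, then $a,d,c,b$ is an even
    $4231$. If $a \in \sR$ and $a < c$, then $z < a < c < t$, and $t,a,c,z$ is
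    an even $4231$. So this case does not occur.

    \emph{Case 2}: $b > d$. We show that $j = b-1$ is unobstructed. Suppose
    that $(a_1,b_1)$ obstructs it. Since $b_1 < b$ and $b$ is the smallest
    entry of $\sC$, we must have $b_1 \in \sR$ and $a_1 \in \sA$. Then $a_1 <
    z$ by ($*$), so that
    \begin{equation*}
        b_1 < b < a_1 < z < a.
    \end{equation*}
    The entry $a$ precedes $b_1$, since it is either in $\sA$ or is a larger
    entry of $\sR$. If $a_1$ precedes $a$, then $a_1,a,b_1,b$ is an even
    $3412$. If $a$ precedes $a_1$, then $a \in \sA$, and $a,a_1,z,b$ is an
    even $4231$ by \eqref{E:order}. Both are impossible.
\end{proof}

\subsection{The Lakshmibai-Sandhya and Ryan-Wolper theorems}

We can now prove the global criterion. For the necessity of pattern avoidance
we use fixed points of a subtorus, following Billey and Braden \cite{BBr03}.

\begin{proof}[Proof of Theorem \ref{T:smooth}]
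    Clearly (c) implies (a). We prove that (b) implies (c) by induction on
    $\ell(w)$, for all $J \subseteq D(w)$ at once. If $w$ is the identity then
    $\cX^J(w) = \Spec \C$. Otherwise $w$ has a splitting by Proposition
    \ref{P:exist}, and the reduction $w'$ is avoiding by Lemma
    \ref{L:reduction}. Lemma \ref{L:descents} and Proposition \ref{P:insert}
    give a composition of super Grassmannian bundles
    \begin{equation*}
        \cX^J(w) \to \cX^{D(w)}(w) \cong \cX^{J'}(w'),
    \end{equation*}
    with $J' \subseteq D(w')$. Since $\ell(w') < \ell(w)$, the inductive
    hypothesis applies to $\cX^{J'}(w')$.

    Finally, suppose that (a) holds. Then $\cX(w)$ is smooth by Lemma
    \ref{L:descents}. Suppose that $w$ contains an even $4231$ or an even
    $3412$, and let $v \in S_4$ be the corresponding pattern. Let $x$ be
    obtained from $w$ by sorting these four entries into increasing order. In
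    the notation of Definition \ref{D:pattern}, this is done by exchanging
    $(a,b)$ in the first case, and $(a,b)$ followed by $(a',b')$ in the
    second. So $x \preceq w$, and $X(w)$ is smooth at $x$ by Theorem
    \ref{T:local}.

    Let $S \subseteq T$ be the subtorus on which the four corresponding
    diagonal entries are equal. The orbit of $w \in X$ under the centralizer
    of $S$ in $\GL(N)$ is a copy of the flag variety of $\C^4$, in which $w$
    corresponds to $v$, $x$ corresponds to the identity, and $C(w)^S$
    corresponds to $C(v)$. Since $C(w)^S$ is open in $X(w)^S$, its closure
    $X(v)$ is an irreducible component of $X(w)^S$. The fixed locus of a torus
    in a smooth variety is smooth, so $X(v)$ is smooth at the identity. But
    $d_v(1234) = \ell(v)+1$ for both $v = 4231$ and $v = 3412$, contradicting
    Theorem \ref{T:LS}. So (a) implies (b).
\end{proof}

Our results decide where $\cX(w)$ is singular, but we have not computed the
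tangent space at every singular point. The bound in Lemma \ref{L:tangent}(1)
is attained at smooth points by Theorem \ref{T:local}, and along the
$B_0$-orbits of codimension one by Lemma \ref{L:tangent}(2). This suggests the
following question.
\begin{question}
    Is $\dim T_x \cX(w) = d_w(x)$ for all $x \preceq w$?
\end{question}
We have also not treated the other classical supergroups. Theorem
\ref{T:local} rests on the fact that $\mathfrak{gl}(m|n)$ and
$\mathfrak{gl}(m+n)$ are the same representation of $\GL(m) \times \GL(n)$, so
the orthosymplectic case appears to need a different formulation.

\end{document}
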